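\documentclass[aps,pre,reprint,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Quench-induced nonequilibrium forces on bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the forces that an ideal Brownian fluid exerts after a temperature quench on compact bodies of arbitrary shape, in every dimension $d\ge2$. At late times we work with the full Smoluchowski equation, for wall potentials of finite range and any strength. The local pressure relaxes as $t^{-d/2}$, with an amplitude that depends on the bodies only through the change of their excluded volume. Net forces and torques relax as $t^{-d/2-1}$ instead, and we obtain their amplitudes and their total impulse exactly. The same method proves a force law proposed earlier for two distant, strongly repulsive inclusions, and identifies its unknown amplitude with a polarizability. At early times and for thin walls, the jump of the force known for circles and spheres is shown to be the sum of the principal curvatures, while the net force on an asymmetric body grows as $t^{1/2}$. For two concentric spheres, the force on the inner one overshoots for every ratio of the radii.
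\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A medium in thermal motion transmits forces between the objects placed in it. These forces become long-ranged when the medium has long-ranged correlations, as in the Casimir effect and its classical analogues~\cite{casimir,kardar99}. Away from equilibrium they can have properties that are otherwise forbidden: an asymmetric object may feel a net force, and action may differ from reaction~\cite{buenzli}.

One of the simplest ways to leave equilibrium is a sudden change of temperature. In an interacting fluid, such a quench creates transient correlations and fluctuation-induced forces~\cite{rohwer17}. It also changes the number of particles held in the boundary layer of each wall. The surplus spreads by diffusion and produces density-induced forces (DIFs), which are present even in an ideal gas~\cite{rohwer18,khalilian}.

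So far, DIFs have been calculated in highly symmetric geometries. Rohwer \emph{et al.}~\cite{rohwer18} solved the case of parallel plates, where the force relaxes as $t^{-1/2}$, and that of two distant, shallow inclusions. For strong inclusions they proposed a force law whose amplitude remained an unknown functional of the potential. Nejad \emph{et al.}~\cite{nejad} treated circles and spheres, replacing the boundary layer by a $\delta$ function. They found that the scaled force jumps to $1$ or $2$, respectively, and then relaxes as $t^{-1}$ or $t^{-3/2}$, from which they inferred $t^{-d/2}$ for $d$-dimensional spheres. They also reported an overshoot of the force on the inner of two concentric spheres when its radius is large enough.

Here we remove the restriction to symmetric shapes and, at late times, the coarse graining as well. The $t^{-d/2}$ law turns out to hold for the pressure on any compact body. It does not hold for net forces and torques, whose late-time behavior is our main result, Eq.~\eqref{main}.

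Several ingredients are borrowed. Correctors and harmonic coordinates come from homogenization theory~\cite{blp}. The convergence of the density to a Gaussian outside hard obstacles is known~\cite{dominguez}, but that leading term exerts no net force. The exponent $d/2+1$ occurs for the shallow inclusions of Ref.~\cite{rohwer18} and in equilibrium correlation functions of Brownian particles~\cite{hanna,granek}. Boundary-layer expansions in curvature are standard~\cite{mcavity}; Yan and Brady~\cite{yan} used one for the steady pressure of active particles, and noted that its first order gives no net force.

Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:late} we determine the late-time forces on general bodies, and in Sec.~\ref{sec:two} the force between distant inclusions. Early times and the overshoot are treated in Sec.~\ref{sec:early}, and Sec.~\ref{sec:conc} concludes. Technical estimates are collected in the appendices. All results are analytical.

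\section{Model and observables}
\label{sec:model}

We consider non-interacting Brownian particles of mobility $\mu$ and bulk density $\rho_0$ in $d\ge2$ dimensions. The immersed bodies are held fixed. They consist of finitely many compact hard cores with smooth total boundary $S$, and of a Lipschitz continuous potential $V$ that vanishes outside a bounded region. Either part may be absent, and $V$ may have any sign and strength. The region $\Omega$ outside the cores is connected, and the unit normal $\bm n$ on $S$ points out of the fluid. The interior of a closed shell is treated separately, as a bounded region $\Omega$.

At $t=0$ the temperature is changed from $T_I$ to $T_F$. We define
\begin{equation}
w=e^{-V/k_BT_F},\qquad w_I=e^{-V/k_BT_I}
\end{equation}
in $\Omega$, and $w=w_I=0$ in the cores. We write the mean density as $\rho=\rho_0w(1+h)$ and choose the unit of time so that $D=\mu k_BT_F=1$. The Smoluchowski equation then reads
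\begin{equation}\label{smol}
w\,\partial_th=\nabla\cdot(w\nabla h),\qquad wh|_{t=0}=q\equiv w_I-w,
\end{equation}
with no flux through $S$. The number of particles released by the quench is $\rho_0Q$, where
\begin{equation}\label{Q}
Q=\int q=v-v_I .
\end{equation}
Here $v=\int(1-w)$ and $v_I=\int(1-w_I)$ are the excluded volumes. Integrals without a stated domain run over all space.

The force density on the bodies is $\rho\nabla V$ plus the contact term $k_BT_F\rho\,\bm n\,\delta_S$, where $\delta_S$ is the surface $\delta$ function. The sum equals $-\rho_0k_BT_F(1+h)\nabla w$, if $\nabla w$ includes the jump of $w$ at $S$. We subtract the static part and measure forces in units of $\rho_0k_BT_F$, which leaves
\begin{equation}\label{f}
\bm f=-h\nabla w .
\end{equation}
Thus $h$ is the excess pressure. The force conjugate to a smooth displacement field $\bm\xi$ is
\begin{equation}\label{F}
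F(t)=\int\bm\xi\cdot\bm f=\int g\,h,\qquad g=-\bm\xi\cdot\nabla w .
\end{equation}
A translation gives a net force and a rotation gives a torque. One of several separate bodies is selected by letting $\bm\xi$ vanish on the others. Note that
\begin{equation}\label{dv}
\int g=-\int(1-w)\nabla\cdot\bm\xi\equiv-\delta v
\end{equation}
is minus the change of excluded volume under $\bm\xi$. It is zero for rigid motions.

The coarse-grained model of Refs.~\cite{rohwer18,nejad} has $V=0$ and $q=\alpha\,\delta_S$, where $\alpha$ is the change in width of the boundary layer. Appendix~\ref{ap:thin} derives it as a thin-wall limit. To cover both models, we call a \emph{source} any sum of a bounded density of bounded support and a bounded surface density on $S$. Its norm $\|\cdot\|$ is the larger of the two suprema, and it is \emph{neutral} if its integral vanishes. In Secs.~\ref{sec:late} and \ref{sec:two}, $q$ may be any source.

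We need one published estimate. The solution of Eq.~\eqref{smol} is $h(\bm x,t)=\int{\cal G}_t(\bm x,\bm y)q(\bm y)\,d\bm y$, and for all $t>0$ and $\ell=0,1,2,\dots$ the propagator obeys
\begin{equation}\label{gauss}
|\partial_t^\ell{\cal G}_t(\bm x,\bm y)|\le C_\ell\,t^{-d/2-\ell}e^{-|\bm x-\bm y|^2/(C_\ell t)} .
\end{equation}
This is the Gaussian bound for reflecting diffusion in a uniform domain~\cite{gyrya}, together with its extension to time derivatives~\cite{davies}. It applies because a connected exterior of smooth compact bodies is a uniform domain, and because $w$ lies between two positive constants in $\Omega$. The $C_\ell$ depend only on $d$, these two constants and the uniformity constants of $\Omega$. It follows that $|h|\le Ct^{-1/2}$ for $t\le1$, and
\begin{equation}\label{hb}
|\partial_t^\ell h|\le C_\ell\,t^{-d/2-\ell}e^{-x^2/(C_\ell t)}\qquad(t\ge1),
\end{equation}
where $x=|\bm x|$. Constants denoted by $C$ may change from line to line.

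\section{Quench around compact bodies: late times}
\label{sec:late}

Throughout this section, $B$ is a ball centered at the origin that contains the cores, the range of $V$ and all sources.

\subsection{Correctors and the total impulse}

To a neutral source $g$ we associate the static field $\chi$, its corrector, defined by
\begin{equation}\label{chi}
\nabla\cdot(w\nabla\chi)=g,\qquad \chi\to0\ \text{ as }x\to\infty .
\end{equation}
In weak form this reads $-\int w\nabla\chi\cdot\nabla\varphi=\int g\varphi$. Since $g$ is neutral, the trace and Poincar\'e inequalities bound the right-hand side by $C\|g\|\,\|\nabla\varphi\|_{L^2}$. A solution of finite energy therefore exists and is unique up to a constant. Outside $B$ it is harmonic and carries no net flux. Once the constant is removed, its multipole series thus starts with a dipole. It is also continuous up to $S$, by elliptic regularity~\cite{nittka}. Hence
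\begin{equation}\label{chib}
|\chi(\bm x)|\le C\|g\|(1+x)^{1-d}.
\end{equation}
We set $\chi=0$ in the cores.

Two integrations by parts give $\int gh=\int\chi\nabla\cdot(w\nabla h)$. By Eq.~\eqref{smol}, the force is then an exact time derivative:
\begin{equation}\label{J}
F(t)=\frac{dJ}{dt},\qquad J(t)=\int w\chi h .
\end{equation}
Equations~\eqref{hb} and \eqref{chib} imply
\begin{equation}\label{Jb}
|\partial_t^\ell J|\le C_\ell\|g\|\,t^{-(d-1)/2-\ell}\qquad(t\ge1).
\end{equation}
In particular $J(\infty)=0$, and the total impulse is
\begin{equation}\label{imp}
\int_0^\infty F\,dt=-\int q\,\chi .
\end{equation}

The correctors $\chi_i$ of $g=-\partial_iw$, which correspond to the total force $\bm F$ on all bodies, play a special role. The functions $X_i=x_i+\chi_i$ satisfy $\nabla\cdot(w\nabla X_i)=0$. We use these harmonic coordinates to define the dipole moments
\begin{equation}\label{pm}
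\bm m=\int q\,\bm X,\qquad \bm p=\int g\,\bm X .
\end{equation}
For $g=-\partial_iw$, integration by parts gives $p_j=-M_{ij}$, with
\begin{equation}\label{M}
M_{ij}=v\,\delta_{ij}+\int w\,\nabla\chi_i\cdot\nabla\chi_j .
\end{equation}
For a hard body, this polarizability tensor is the volume plus the virtual mass of potential flow~\cite{schiffer}.

\subsection{The local pressure}

We first show that $h$ becomes nearly constant near the bodies. Let $\eta$ be a smooth function of unit integral, supported in a part of $B$ where $w=1$, and let $h_0(t)=\int\eta h$. For any source $\varphi$ in $B$, the source $\varphi-\eta\int\varphi$ is neutral. Equations~\eqref{J} and \eqref{Jb} therefore give
\begin{equation}\label{flat}
\Big|\int\varphi\,(h-h_0)\Big|\le C\|\varphi\|\,t^{-(d+1)/2}\qquad(t\ge1).
\end{equation}
Choosing $\varphi={\rm sgn}(h-h_0)$ bounds the $L^1$ norm of $h-h_0$ on any fixed ball. The local elliptic estimate for $\nabla\cdot[w\nabla(h-h_0)]=w\,\partial_th$, with Eq.~\eqref{hb}, then yields $|h-h_0|\le Ct^{-(d+1)/2}$ pointwise in $B\cap\Omega$.

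Next we compare the dynamics with free diffusion. Let $G_t=(4\pi t)^{-d/2}e^{-x^2/4t}$, let $\psi$ be a bounded function, and put $\phi_\tau=G_\tau*\psi$. The derivative of $\int wh(t')\,\phi_{t-t'}$ with respect to $t'$ is $-\int\bm f(t')\cdot\nabla\phi_{t-t'}$, so that
\begin{equation}\label{duh}
\int\psi\,wh(t)=\int q\,\phi_t-\int_0^t\!dt'\!\int\bm f(t')\cdot\nabla\phi_{t-t'} .
\end{equation}
Suppose that, on $B$ and for $\tau\ge1$,
\begin{equation}\label{phi}
\phi_\tau=\frac{c_0+\bm c\cdot\bm x}{(4\pi\tau)^{d/2}}+O(\tau^{-d/2-1}),
\end{equation}
with the same error for the gradient, and that $\partial_\tau\phi_\tau=O(\tau^{-d/2-1})$. In Appendix~\ref{ap:late} we show that Eq.~\eqref{duh} then becomes
\begin{align}\label{master}
\int\psi\,wh(t)={}&\frac{c_0Q+\bm c\cdot\bm m}{(4\pi t)^{d/2}}-h_0(t)\int(1-w)\psi\nonumber\\
&+O\big(t^{-(d+1)/2}\ln t\big).
\end{align}

For $\psi=\eta$ we have $c_0=1$, $\bm c=0$ and $(1-w)\psi=0$. Uniformly in $B\cap\Omega$, the excess pressure is therefore
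\begin{equation}\label{press}
h(\bm x,t)=\frac{Q}{(4\pi t)^{d/2}}+O\big(t^{-(d+1)/2}\ln t\big).
\end{equation}
Shape, wall potential and quench depth enter the leading term only through $Q$. By Eq.~\eqref{dv}, a general force behaves as $F\simeq-Q\,\delta v\,(4\pi t)^{-d/2}$.

For a closed shell, the pressure inside relaxes exponentially, so Eq.~\eqref{press} controls the approach to the steady state. For a coarse-grained sphere of radius $r_0$ we have $Q=\alpha S_dr_0^{d-1}$, with $S_d$ the area of the unit sphere. Following Ref.~\cite{nejad}, we let $\bar t=t/r_0^2$ and let $\bar F$ be the pressure difference multiplied by $r_0/\alpha$. Then
\begin{equation}
\bar F(\infty)-\bar F(\bar t)\simeq S_d\,(4\pi\bar t)^{-d/2}.
\end{equation}
This reproduces the values $1/(2\bar t)$ and $1/(2\sqrt\pi\,\bar t^{3/2})$ found there for $d=2$ and $3$, and establishes the law for all $d\ge2$.

\subsection{Net forces and torques}

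When $\delta v=0$, the leading term of Eq.~\eqref{press} exerts no force. We then apply Eq.~\eqref{master} with $\psi=\chi$, the corrector of $g$.

The distribution $\sigma=\nabla^2\chi$ has bounded support and zero integral. Since $\partial_\tau\phi_\tau=G_\tau*\sigma$, expanding the Gaussian gives, on $B$,
\begin{equation}\label{dphi}
\partial_\tau\phi_\tau=\frac{2\bm x\cdot\!\int\sigma\bm y-\int\sigma y^2}{4\tau(4\pi\tau)^{d/2}}+O(\tau^{-d/2-2}),
\end{equation}
with the same error for the gradient. The two moments follow from Green's identity. Both $\int\sigma y_j$ and $\int gX_j$ equal the limit of $\oint(y_j\partial_r\chi-\chi\,\partial_ry_j)\,dS$ over large spheres, because the terms containing $\chi_j$ vanish by Eq.~\eqref{chib}. Hence $\int\sigma\bm y=\bm p$. Moreover, $\chi$ has zero average on every centered sphere outside $B$, so that $\int\sigma y^2=2d\int_B\chi$. Integrating Eq.~\eqref{dphi} from $\tau$ to infinity, we obtain Eq.~\eqref{phi} with $c_0=\int_B\chi$ and $\bm c=-\bm p/d$.

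Equations~\eqref{master} and \eqref{press} now give
\begin{equation}\label{Jas}
J(t)=\frac{Q\Lambda-\bm p\cdot\bm m/d}{(4\pi t)^{d/2}}+E(t),\qquad \Lambda=\int_Bw\chi,
\end{equation}
with $E=O(t^{-(d+1)/2}\ln t)$. The value of $\Lambda$ does not depend on the radius of $B$.

It remains to justify differentiating this expansion. For suprema over $[t,2t]$ and any $\ell\ge2$, the Landau--Kolmogorov interpolation inequality states that
\begin{align}\label{LK}
t\sup|E'|\le{}&C_\ell\sup|E|\nonumber\\
&+C_\ell\big(\sup|E|\big)^{1-1/\ell}\big(t^\ell\sup|E^{(\ell)}|\big)^{1/\ell}.
\end{align}
By Eq.~\eqref{Jb}, the right-hand side is $O(t^{-(d+1)/2+1/\ell}\ln t)$, and $\ell$ is arbitrary. Thus, for every displacement that preserves the excluded volume and every $\gamma>0$,
\begin{equation}\label{main}
F(t)=\frac{\bm p\cdot\bm m-d\,Q\Lambda}{2t\,(4\pi t)^{d/2}}+O\big(t^{-(d+3)/2+\gamma}\big).
\end{equation}
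This covers the net force and the torque on each body of any arrangement. For the total force it reads
\begin{equation}\label{net}
\bm F(t)\simeq-\frac{M\bm m+d\,Q\bm\Lambda}{2t\,(4\pi t)^{d/2}},\qquad\bm\Lambda=\int_Bw\bm\chi .
\end{equation}

The first term is the response to the density gradient of a cloud that is released off center. The second is the response to the slow decrease of the density level, during which particles stored around the body drain asymmetrically. The two are of the same order, and only their sum is independent of the origin.

The quantity $\int gh$ is symmetric under the exchange of $g$ and $q$. If attractive and repulsive parts of the walls compensate, so that $Q=0$, Eq.~\eqref{main} can be applied with these roles exchanged. Every force is then $O(t^{-d/2-1})$.

\subsection{Two examples}

Consider first a hard sphere of radius $r_0$ with a nonuniform coating, $q=\alpha(\bm x)\delta_S$. Here $\bm\chi=r_0^d\bm x/[(d-1)x^d]$, so that $\bm\Lambda=0$, $M=vd/(d-1)$, and $\bm X=\bm x\,d/(d-1)$ on $S$. We find
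\begin{equation}
\bm F(t)\simeq-\Big(\frac{d}{d-1}\Big)^2\frac{v\oint\alpha\,\bm x\,dS}{2t\,(4\pi t)^{d/2}} .
\end{equation}
The exponent $d/2+1$ is therefore attained in every dimension.

Shape alone also produces a net force. Let $d=2$, let $\alpha$ be uniform, and let $\Omega$ be the image of $|\zeta|>1$ under the conformal map $Z(\zeta)$ with
\begin{equation}\label{map}
Z'(\zeta)=\big(1+a_2\zeta^{-2}+a_3\zeta^{-3}\big)^2 .
\end{equation}
For small real $a_2$ and $a_3$, the body is a deformed unit disk. To leading order in the deformation, Appendix~\ref{ap:disk} gives the force along the symmetry axis and its impulse as
\begin{equation}\label{disk}
F_1\simeq-\frac{3\pi\alpha\,a_2a_3}{t^2},\qquad\int_0^\infty\!F_1\,dt\simeq-4\pi\alpha\,a_2a_3 .
\end{equation}
Two thirds of this tail come from the term $\bm\Lambda$.

\section{Quench with two distant inclusions}
\label{sec:two}

We now place body 2 at the origin and body 1 at $-\bm L$, so that $w=w_1+w_2-1$. The bodies have any fixed shapes and potentials. We let $L\to\infty$, with $t/L^2$ in a fixed compact subset of $(0,\infty)$. The constants in Eq.~\eqref{gauss} are independent of $L$, because the uniformity constants of $\Omega$ stay bounded as the bodies are moved apart.

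Let $\chi$ be the corrector of $-\partial_iw_2$ for body 2 alone. It is harmonic near body 1, and hence
\begin{equation}
\nabla\cdot(w\nabla\chi)=-\partial_iw_2+\nabla w_1\cdot\nabla\chi .
\end{equation}
Near body 1, both $\nabla\chi$ and $h$ are $O(L^{-d})$. The argument leading to Eq.~\eqref{J} then gives, for the force $\bm F^{(2)}$ on body 2,
\begin{equation}\label{F2}
F^{(2)}_i=\frac{d}{dt}\int\chi\,wh+O(L^{-2d}).
\end{equation}

To evaluate the integral we write $wh=G_t*q+{\cal R}$. In Eq.~\eqref{duh} we use $|\nabla\phi_\tau|\le C\tau^{-1/2}\sup|\psi|$ and $\int|\bm f(t')|\le C\min(t'^{-1/2},t'^{-d/2})$. This shows that $\int|{\cal R}|\le CL^{-1}\ln L$, while $|{\cal R}|\le CL^{-d}$ by Eq.~\eqref{gauss}. Splitting the integral at radius $\beta L$ and using Eq.~\eqref{chib}, we get
\begin{equation}
\Big|\int\chi{\cal R}\Big|\le CL^{1-d}\big(\beta+\beta^{1-d}L^{-1}\ln L\big)
\end{equation}
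for every $\beta>0$. Thus $\int\chi{\cal R}=o(L^{1-d})$. Its second time derivative is $O(L^{-3-d})$ by Eq.~\eqref{gauss}. Equation~\eqref{LK} with $\ell=2$ then shows that its first derivative is $o(L^{-1-d})$.

The remaining term is explicit. With $\sigma=\nabla^2\chi$, whose dipole moment has components $-M^{(2)}_{ij}$,
\begin{align}
\frac{d}{dt}\int\chi\,(G_t*q)&=\int\sigma\,(G_t*q)\nonumber\\
&=-M^{(2)}_{ij}Q_1\,\partial_jG_t(\bm L)+O(L^{-d-2}).
\end{align}
The particles released by body 2 itself contribute only to the error. Since $2d>d+1$, we conclude that
\begin{equation}\label{pair}
\bm F^{(2)}=\frac{Q_1\,M^{(2)}\bm L}{2t\,(4\pi t)^{d/2}}\,e^{-L^2/4t}+o(L^{-d-1}).
\end{equation}

For spherical inclusions, Eq.~\eqref{pair} is the law proposed in Eq.~(24) of Ref.~\cite{rohwer18}, which is thereby proved for potentials of finite range. The amplitude $a$ of that equation, defined relative to the result for shallow potentials, was obtained there from simulations. It is
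\begin{equation}
a=\frac{k_BT_F\,M^{(2)}}{\int V_2}.
\end{equation}
For a weak potential, $\chi$ is of first order in $V_2$, and Eq.~\eqref{M} gives $a\to1$, as required. For a hard sphere, $a\int V_2$ is replaced by $k_BT_F\,vd/(d-1)$.

For anisotropic bodies the force need not be parallel to $\bm L$. The sum of the two forces is proportional to $(Q_1M^{(2)}-Q_2M^{(1)})\bm L$, so action and reaction generally differ at leading order.

\section{Quench near curved walls: early times}
\label{sec:early}

In this section we use the coarse-grained model with uniform $\alpha$, and write $h=\alpha u$. The thin-wall limit is thus taken before $t\to0$. The region $\Omega$ may be bounded or unbounded.

\subsection{The pressure and its jump}

Let $z$ be the distance from the wall into the fluid. We count the principal curvatures $\kappa_b$ as positive for a fluid inside a sphere, and define $K_j=\sum_{b=1}^{d-1}\kappa_b^j$. The Laplace transform $\hat u$, with variable $s=k^2$, satisfies
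\begin{equation}\label{helm}
\nabla^2\hat u=k^2\hat u,\qquad\partial_z\hat u|_{z=0}=-1 .
\end{equation}
Near the wall, the volume element is $\prod_b(1-\kappa_bz)\,dz\,dS$. Therefore
\begin{equation}
\nabla^2=\partial_z^2-(K_1+K_2z+K_3z^2+\dots)\partial_z+\nabla_z^2,
\end{equation}
where $\nabla_z^2=\nabla_S^2+O(z)$ is the Laplacian of the parallel surface. With $y=kz$ we insert
\begin{equation}\label{ans}
\hat u\sim\frac{e^{-y}}{k}\sum_{j\ge0}\frac{\Pi_j(y)}{k^j},\qquad\Pi_0=1,
\end{equation}
where the $\Pi_j$ are polynomials whose coefficients are functions on $S$. For $j\ge1$, Eq.~\eqref{helm} requires $\Pi_j'(0)=\Pi_j(0)$ and $\Pi_j''-2\Pi_j'=R_j$, with a polynomial $R_j$ fixed by the lower orders. These conditions determine $\Pi_j$ uniquely. For $j\le3$,
\begin{equation}
R_j=\sum_{i=1}^jK_i\,y^{i-1}(\Pi_{j-i}'-\Pi_{j-i})-\nabla_S^2\Pi_{j-2},
\end{equation}
with $\Pi_{-1}=0$. Solving in turn, we find
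\begin{align}
\Pi_1&=\tfrac12K_1(1+y),\nonumber\\
\Pi_2&=\tfrac18(K_1^2+2K_2)(1+y+y^2),\\
\Pi_3(0)&=-\int_0^\infty\! e^{-2y}R_3\,dy=\tfrac18W,\nonumber
\end{align}
where $W=K_1K_2+2K_3+3\nabla_S^2K_1$. Appendix~\ref{ap:rem} shows that the series may be inverted term by term. Uniformly on the wall, the pressure is
\begin{equation}\label{short}
u=\frac{1}{\sqrt{\pi t}}+\frac{K_1}{2}+\frac{K_1^2+2K_2}{4}\sqrt{\frac t\pi}+\frac{W}{8}\,t+O(t^{3/2}).
\end{equation}

On the two sides of a thin shell the curvatures have opposite signs. The first and third terms therefore cancel in the outward force per area,
\begin{equation}\label{jump}
u_{\rm in}-u_{\rm out}=K_1+\frac W4\,t+O(t^{3/2}),
\end{equation}
where the curvatures are those seen from inside. The jump is the sum of the principal curvatures at the point considered. It can have either sign, and it vanishes wherever the mean curvature does. For a sphere,
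\begin{equation}\label{sph}
\bar F=d-1+\frac{d^2-1}{4}\,\bar t+O(\bar t^{3/2}),
\end{equation}
which contains the values $1$ and $2$ of Ref.~\cite{nejad}.

\subsection{Onset of the net force and torque}

The force on a solid body is $F=\alpha\oint u\,\xi_n\,dS$, with $\xi_n=\bm\xi\cdot\bm n$. Up to sign, the integrals of $\xi_n$, $K_1\xi_n$ and $(K_1^2-K_2)\xi_n$ over its surface are the first variations of its volume, its area and $\oint K_1\,dS$~\cite{reilly}. All three vanish for a rigid motion. Equation~\eqref{short} then gives
\begin{equation}\label{onset}
F(t)=\frac{3\alpha}{4}\sqrt{\frac t\pi}\oint K_1^2\,\xi_n\,dS+O(t).
\end{equation}
Although the pressure diverges at early times, the net force and torque start from zero. For the body defined by Eq.~\eqref{map}, we find $F_1\simeq-36\,\alpha\,a_2a_3\sqrt{\pi t}$ (Appendix~\ref{ap:disk}). In two dimensions, the same shape integral governs a steady ratchet force in a nonequilibrium bath~\cite{maire}.

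\subsection{The medium between two spheres}

Finally, we take concentric spheres of radii $r_1<r_2$. The outward force per area on the inner one, divided by $\alpha$, is
\begin{equation}
{\cal F}(t)=u_{\rm ball}(r_1,t)-u_{\rm gap}(r_1,t).
\end{equation}
By Eq.~\eqref{sph}, ${\cal F}(t)>{\cal F}(0^+)$ at early times. For late times we expand, in each of the two regions,
\begin{equation}
u(r,t)=\sum_{j\ge0}e^{-\lambda_jt}\varphi_j(r)\oint\varphi_j\,dS .
\end{equation}
Here the $\varphi_j$ are the normalized radial no-flux eigenfunctions, $0=\lambda_0<\lambda_1<\dots$, and the integral runs over the whole boundary of the region.

In the ball, the coefficient of $e^{-\lambda_1t}$ at $r=r_1$ is $S_dr_1^{d-1}\varphi_1(r_1)^2>0$. In the gap it is
\begin{equation}\label{coef}
S_d\,\varphi_1(r_1)\big[r_1^{d-1}\varphi_1(r_1)+r_2^{d-1}\varphi_1(r_2)\big].
\end{equation}
By Sturm's theorem $\varphi_1$ changes sign exactly once, so its two boundary values have opposite signs. To compare their sizes, let $Y=r^{d-1}\varphi_1'$. Then $Y'=-\lambda_1r^{d-1}\varphi_1$ and $Y''=(d-1)Y'/r-\lambda_1Y$, which gives
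\begin{equation}
\frac{d}{dr}\big(Y'^2+\lambda_1Y^2\big)=\frac{2(d-1)}{r}\,Y'^2 .
\end{equation}
Since $Y$ vanishes on both walls, $|Y'(r_2)|>|Y'(r_1)|$. The second term in the bracket of Eq.~\eqref{coef} therefore dominates, and the coefficient is negative.

The slowest modes of both regions thus contribute positively to ${\cal F}$, and ${\cal F}(t)>{\cal F}(\infty)$ at all sufficiently late times. It follows that ${\cal F}$ attains its maximum at a finite positive time, and that this maximum strictly exceeds both the initial and the final value. The overshoot has no threshold: it occurs for all $r_1<r_2$ and all $d\ge2$.

\section{Conclusions}
\label{sec:conc}

We have determined the post-quench forces of an ideal Brownian fluid on compact bodies without any assumption of symmetry. At late times the decay depends on whether the conjugate displacement changes the excluded volume. If it does, the force decays as $t^{-d/2}$, with an amplitude fixed by the number of released particles. If it does not, as for net forces and torques, the force decays as $t^{-d/2-1}$, or faster when the amplitude in Eq.~\eqref{main} vanishes. This amplitude, the total impulse and the force between distant inclusions all follow from static correctors. These results hold for finite-range walls of any strength and for quenches of any depth.

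For thin walls, the early-time force is set by the local curvature. The dimension-dependent jump found for spheres is the sum of the principal curvatures, and the net force on an asymmetric body sets in as $t^{1/2}$. The overshoot for concentric spheres is present for all radii.

Our derivations assume smooth cores, fixed bodies and non-interacting passive particles. Corners, where the curvature expansion fails, require a separate analysis. So do interacting fluids, in which fluctuation-induced forces add to the DIFs.

\appendix

\section{The thin-wall limit}
\label{ap:thin}

Let the cores carry the layer $V=k_BT_FU(z/\epsilon)$, where $U$ is Lipschitz continuous and vanishes for arguments larger than one. Define
\begin{equation}
\alpha=\epsilon\alpha_1,\qquad\alpha_1=\int_0^1\big(e^{-U(y)T_F/T_I}-e^{-U(y)}\big)\,dy .
\end{equation}
We show that, for each fixed $t>0$ and as $\epsilon\to0$,
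\begin{equation}\label{thin}
F(t)=\alpha\oint u\,\xi_n\,dS+o(\epsilon).
\end{equation}

For $\varphi$ in the Sobolev space $H^1(\Omega)$, the values at depth $z$ and at the wall differ by at most $Cz^{1/2}\|\varphi\|_{H^1}$ in $L^2(S)$. Across the wall and its layer, $w$ rises by one in total, with a variation that is independent of $\epsilon$. Hence $q/\epsilon\to\alpha_1\delta_S$ and $g\to\xi_n\delta_S$ in the norm dual to $H^1$.

The Laplace transform of $h$ satisfies
\begin{equation}
\int w\,(\nabla\hat h\cdot\nabla\varphi+s\,\hat h\varphi)=\int q\varphi .
\end{equation}
We invert it on the rays $\arg s=\pm3\pi/4$, $|s|\ge1$, joined by the arc $|s|=1$ that passes through $s=1$. On this contour the form on the left is coercive on $H^1$, uniformly in $s$ and $\epsilon$. Moreover, $w\to1$ pointwise and boundedly in $\Omega$. Subtracting the equation for $\alpha_1\hat u$ therefore shows that $\hat h/\epsilon\to\alpha_1\hat u$ in $H^1$ for each $s$, with a bound that is uniform in $s$. Dominated convergence in the inversion integral gives Eq.~\eqref{thin}.

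\section{Explicit derivation of the late-time expansion}
\label{ap:late}

Here we prove Eq.~\eqref{master}. We split the force density as $\bm f=\bm r-h_0\nabla w$, with $\bm r=-(h-h_0)\nabla w$. Since $\int\nabla w=0$, we have $\int\bm r=\bm F$. Equation~\eqref{flat} and the early-time bound on $h$ give
\begin{equation}\label{rb}
\int|\bm r(t')|\le C\min\big(t'^{-1/2},t'^{-(d+1)/2}\big).
\end{equation}
Let $b(\tau)=\int(1-w)\phi_\tau$, so that $b'(\tau)=\int\nabla w\cdot\nabla\phi_\tau$. The right-hand side of Eq.~\eqref{duh} is then $A_1-A_2+A_3$, with
\begin{align}
A_1&=\int q\,\phi_t,\nonumber\\
A_2&=\int_0^t\!dt'\!\int\bm r(t')\cdot\nabla\phi_{t-t'},\\
A_3&=\int_0^t\!dt'\,h_0(t')\,b'(t-t').\nonumber
\end{align}
For $\tau\le1$, both $\nabla\phi_\tau$ and $b'$ are $O(\tau^{-1/2})$, because $\psi$ is bounded. For $\tau\ge1$, our assumptions give $\nabla\phi_\tau=O(\tau^{-d/2})$ on $B$, $b=O(\tau^{-d/2})$ and $b'=O(\tau^{-d/2-1})$.

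The first term follows directly from Eq.~\eqref{phi}:
\begin{equation}
A_1=\frac{c_0Q+\bm c\cdot\int q\,\bm x}{(4\pi t)^{d/2}}+O(t^{-d/2-1}).
\end{equation}

In $A_2$, the times $t'>t/2$ contribute at most $Ct^{-(d+1)/2}\ln t$, by Eq.~\eqref{rb} and $d\ge2$. For $t'<t/2$ we use
\begin{equation}
\nabla\phi_{t-t'}=\frac{\bm c}{(4\pi t)^{d/2}}+O\big((1+t')\,t^{-d/2-1}\big).
\end{equation}
By Eq.~\eqref{rb}, the error term contributes $O(t^{-(d+1)/2})$. Extending the integral of the leading term to infinite times costs an error of the same size. With Eq.~\eqref{imp} for the total force, we obtain
\begin{equation}
A_2=-\frac{\bm c\cdot\int q\,\bm\chi}{(4\pi t)^{d/2}}+O\big(t^{-(d+1)/2}\ln t\big).
\end{equation}

In $A_3$, the times $t'<t/2$ contribute $O(t^{-d/2-1}\ln t)$, since $\int_0^{t/2}|h_0|\,dt'\le C\ln t$. For $t'>t/2$, Eq.~\eqref{hb} gives $|h_0(t')-h_0(t)|\le C(t-t')\,t^{-d/2-1}$. We also have $\int_0^{t/2}\tau|b'|\,d\tau\le C\ln t$. Hence
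\begin{equation}
A_3=h_0(t)\big[b(t/2)-b(0)\big]+O(t^{-d/2-1}\ln t).
\end{equation}
Here $h_0(t)\,b(t/2)=O(t^{-d})$ is absorbed in the error, and $b(0)=\int(1-w)\psi$. Adding the three terms and using $\bm m=\int q\,(\bm x+\bm\chi)$ yields Eq.~\eqref{master}.

\section{Remainder of the curvature expansion}
\label{ap:rem}

We truncate Eq.~\eqref{ans} after $j=N$ and multiply it by a smooth cutoff in $z$ that equals one near the wall. The result satisfies the boundary condition exactly. Let $|k|\ge1$ and $|\arg k|\le3\pi/8$, so that $|e^{-kz}|\le e^{-|k|z\cos(3\pi/8)}$. The residual in the differential equation is then $O(|k|^{\ell-N})$ in the Sobolev space $H^\ell$, for every $\ell$.

For these $k$, the resolvent of the no-flux Laplacian has $L^2$ norm at most $C|k|^{-2}$. Repeated use of elliptic regularity shows that the truncation differs from $\hat u$ by $O(|k|^{\ell-N-2})$ in $H^\ell$, for even $\ell$. We choose $\ell>d/2$ and $N=\ell+3$. By Sobolev embedding, uniformly on $S$,
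\begin{equation}
\hat u=\sum_{j=0}^3\frac{\Pi_j(0)}{k^{j+1}}+O(|k|^{-5}).
\end{equation}
We invert this on the contour of Appendix~\ref{ap:thin}, scaled by $1/t$. Each power $s^{-\nu}$ gives $t^{\nu-1}/\Gamma(\nu)$, and the remainder gives $O(t^{3/2})$. This proves Eq.~\eqref{short}.

\section{The deformed disk}
\label{ap:disk}

We integrate Eq.~\eqref{map} without a constant term and write $\zeta=\varrho e^{i\theta}$. By reflection symmetry, the force points along the real axis. The harmonic coordinate is $X_1={\rm Re}(\zeta+\zeta^{-1})$, and so
\begin{equation}
\chi_1={\rm Re}\big[(1+2a_2)\zeta^{-1}+a_3\zeta^{-2}\big]+\dots
\end{equation}
The omitted terms are of second order in the deformation and contain only the angular harmonics $3$, $4$ and $5$. On the boundary,
\begin{align}
\frac{dS}{d\theta}={}&1+a_2^2+a_3^2+2a_2a_3\cos\theta\nonumber\\
&+2a_2\cos2\theta+2a_3\cos3\theta .
\end{align}
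To leading order, this gives $Q=2\pi\alpha$, $M_{11}=2\pi$, and $m_1=\int q\chi_1=4\pi\alpha\,a_2a_3$.

For $\Lambda_1$ we integrate $\chi_1|Z'|^2$ over $1<\varrho<R$ and let $R\to\infty$. This is allowed because the image of that region differs from a centered disk, within $\Omega$, by a bounded area on which $\chi_1=O(1/R)$. The terms of $|Z'|^2$ that contribute at second order are $4a_2\varrho^{-2}\cos2\theta$ and $8a_2a_3\varrho^{-5}\cos\theta$. Each gives $2\pi a_2a_3$, so that $\Lambda_1=4\pi a_2a_3$. Equations~\eqref{net} and \eqref{imp} then yield Eq.~\eqref{disk}.

For early times, let $\vartheta$ be the polar angle of $-\bm n$, and let $1+\varsigma(\vartheta)$ be the radius of curvature. That radius equals $|Z'|/[1+{\rm Re}(\zeta Z''/Z')]$, so $\varsigma=6a_2\cos2\vartheta+8a_3\cos3\vartheta$ to first order. Because the curve is closed, $\oint\varsigma\cos\vartheta\,d\vartheta=0$ exactly. Therefore
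\begin{align}
\oint K_1^2n_1\,dS&=-\oint\frac{\cos\vartheta\,d\vartheta}{1+\varsigma}\nonumber\\
&\simeq-\oint\varsigma^2\cos\vartheta\,d\vartheta=-48\pi a_2a_3,
\end{align}
which gives the value quoted below Eq.~\eqref{onset}.

\begin{thebibliography}{99}
\bibitem{casimir} H. B. G. Casimir, Proc. K. Ned. Akad. Wet. \textbf{51}, 793 (1948).
\bibitem{kardar99} M. Kardar and R. Golestanian, Rev. Mod. Phys. \textbf{71}, 1233 (1999).
\bibitem{buenzli} P. R. Buenzli and R. Soto, Phys. Rev. E \textbf{78}, 020102(R) (2008).
\bibitem{rohwer17} C. M. Rohwer, M. Kardar, and M. Kr\"uger, Phys. Rev. Lett. \textbf{118}, 015702 (2017).
\bibitem{rohwer18} C. M. Rohwer, A. Solon, M. Kardar, and M. Kr\"uger, Phys. Rev. E \textbf{97}, 032125 (2018); arXiv:1711.11323.
\bibitem{khalilian} H. Khalilian \emph{et al.}, \emph{Interplay of quenching temperature and drift in Brownian dynamics}, arXiv:1912.01628.
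\bibitem{nejad} M. R. Nejad, H. Khalilian, C. M. Rohwer, and A. G. Moghaddam, \emph{The role of dimensionality and geometry in quench-induced nonequilibrium forces}, arXiv:2009.10140.
\bibitem{blp} A. Bensoussan, J.-L. Lions, and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures} (North-Holland, Amsterdam, 1978).
\bibitem{dominguez} J. Dom\'inguez-de-Tena and A. Rodr\'iguez-Bernal, \emph{Asymptotic behaviour of the heat equation in an exterior domain with general boundary conditions I}, arXiv:2407.12406.
\bibitem{hanna} S. Hanna, W. Hess, and R. Klein, J. Phys. A \textbf{14}, L493 (1981).
\bibitem{granek} O. Granek, Y. Kafri, and J. Tailleur, Phys. Rev. Lett. \textbf{129}, 038001 (2022).
\bibitem{mcavity} D. M. McAvity and H. Osborn, Nucl. Phys. B \textbf{394}, 728 (1993).
\bibitem{yan} W. Yan and J. F. Brady, \emph{The curved kinetic boundary layer of active matter}, arXiv:1711.01450.
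\bibitem{gyrya} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet Heat Kernels in Inner Uniform Domains}, Ast\'erisque \textbf{336} (2011).
\bibitem{davies} E. B. Davies, J. London Math. Soc. \textbf{55}, 105 (1997).
\bibitem{nittka} R. Nittka, J. Differential Equations \textbf{251}, 860 (2011).
\bibitem{schiffer} M. Schiffer and G. Szeg\H{o}, Trans. Am. Math. Soc. \textbf{67}, 130 (1949).
\bibitem{reilly} R. C. Reilly, J. Differential Geom. \textbf{8}, 465 (1973).
\bibitem{maire} R. Maire and I. Pagonabarraga, \emph{Kinetic and hydrodynamic theories of chiral intruder dynamics in nonequilibrium baths}, arXiv:2607.23223.
\end{thebibliography}

\end{document}
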